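\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}

\title{Crossing probability of the vector-valued\\ Gaussian free field on an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be the two-dimensional discrete Gaussian free field with values in $\R^N$, $N\ge2$. We prove that $\{\Phi\in S\}$ has no macroscopic cluster in the bulk whenever $S$ lies in two half-spaces with linearly independent normals. This covers every convex set for which the question is not a scalar one, and it shows that the hemisphere is the exact threshold for percolation of the direction $\Phi/|\Phi|$ in a spherical cap. Aru, Garban and Sep\'ulveda had treated bounded sets. The proof cuts one component of the field along the first passage sets of another and compares two descriptions of the resulting holes. It also shows that the continuum vector-valued field has no non-trivial local set attached to the boundary with values in such a set $S$.
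\end{abstract}

\section{Introduction}

The level sets of the scalar two-dimensional Gaussian free field (GFF) behave like a critical percolation model at every fixed height. They cross a macroscopic annulus with probability bounded away from $0$ and $1$; see \cite{LW18,DL18,DWW22} for results of this kind. Their continuum counterparts are the level lines and first passage sets of \cite{SS13,ALS1,ALS2}. For a field $\Phi$ with values in $\R^N$, the corresponding problem is to decide for which $S\subset\R^N$ the set $\{\Phi\in S\}$ has macroscopic clusters. Aru, Garban and Sep\'ulveda \cite{AGS} began its study, motivated by the percolation approach of Patrascioiu and Seiler \cite{PS92} to the Heisenberg model.

Let $D=(-1,1)^2$ and $D_n=\overline D\cap n^{-1}\Z^2$. Let $\Phi^n:D_n\to\R^N$ vanish on $\partial D$ and have density proportional to $\exp(-\frac1{4\pi}\sum_{x\sim y}|\Phi^n(x)-\Phi^n(y)|^2)$, the sum being over edges. Write $d_n(x,y)=n\|x-y\|_\infty$. A \emph{$k$-path} is a sequence of vertices whose steps have $d_n$-length at most $k$.

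\begin{theorem}[Aru--Garban--Sep\'ulveda \cite{AGS}]\label{thm:ags}
Let $N\ge2$, $k\ge1$ and $\varepsilon>0$, and let $S$ be bounded. The probability that a $k$-path in $\{\Phi^n\in S\}$ joins $\partial D$ to $(1-\varepsilon)D$ tends to $0$.
\end{theorem}

We remove the assumption that $S$ is bounded, and we allow the path to start in the bulk. A \emph{wedge} is a set $\{v\in\R^N:\ell_1(v)\ge-R,\ \ell_2(v)\ge-R\}$, where $R\ge0$ and $\ell_1,\ell_2$ are linearly independent linear forms. By an \emph{annulus} we mean a set $\{r<|z-z_0|<r'\}$, $0<r<r'$, whose closure lies in $D$. A path \emph{crosses} it if it visits both $\{|z-z_0|\le r\}$ and $\{|z-z_0|\ge r'\}$.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $k\ge1$, and let $S$ be contained in a wedge. For every annulus,
\[
\lim_{n\to\infty}\P\big[\text{a $k$-path in }\{\Phi^n\in S\}\text{ crosses the annulus}\big]=0 .
\]
\end{theorem}

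A closed convex set is an intersection of half-spaces. It therefore either lies in a wedge or has the form $\ell^{-1}(I)$ for a linear form $\ell$ and an interval $I$. In the second case $\{\Phi^n\in S\}$ depends on a single scalar field. So Theorem~\ref{thm:main} settles the problem for all convex sets that involve more than one component. For example, two independent scalar fields have no common macroscopic path above level $-R$, however large $R$ is. Likewise, if each vertex is coloured by the largest of $N\ge3$ independent fields, then no colour crosses an annulus.

The simulations in \cite{AGS} display large clusters on which the direction of $\Phi^n$ is nearly constant. These clusters are not macroscopic, and the threshold can be located exactly.

\begin{corollary}\label{cor:cap}
Let $N\ge2$, let $e$ be a unit vector and let $\theta\in(0,\pi)$. Let $p_n(\theta)$ be the probability that a given annulus is crossed by a nearest-neighbour path on which $\Phi^n\cdot e\ge|\Phi^n|\cos\theta$. Then $p_n(\theta)\to0$ if $\theta<\pi/2$, and $p_n(\theta)\to1$ if $\theta>\pi/2$, while $0<\liminf p_n(\pi/2)\le\limsup p_n(\pi/2)<1$.
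\end{corollary}

The proof of Theorem~\ref{thm:ags} uses cancellation: the directions of the field on the explored set are spread out, so their harmonic average is small. In a wedge there is no such cancellation. The harmonic average seen from a fixed point moves like a planar Brownian motion, which can stay in a wedge for any given time. The obstruction we use appears only along infinitely many scales near the explored set.

\subsection{Proof strategy based on cutting an independent field}

Our strategy resembles that of the computation by Cai, Fu, Sun and Xie \cite{CFSX} of the Brownian disconnection probability on an annulus, which builds on \cite{ARS}. They place an independent free field on top of a conformally invariant Brownian set and cut the field along the set. They then describe the same piece in two ways, and recover its conformal modulus from a Laplace transform of its boundary data. Our proof has a similar outline, with Dirichlet fields in place of Liouville fields. No welding formula from those papers is needed, and here the comparison of the two descriptions yields a contradiction instead of an identity.

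Let $\psi$ and $\xi$ be independent continuum GFFs. Our Brownian set is the first passage set $\A_b$ of $\psi$ at level $-b$, which is a cluster of Brownian excursions and loops \cite{ALS2}. The independent field is $\xi$. Suppose that $K$ is a local set of $(\psi,\xi)$ with values in a wedge, and that the harmonic extension of $\psi$ from $K$ is at least $-b$. Then $K\subset\A_b$. Wherever this extension is close to $-b$, a Laplace transform shows that the hole of $\A_b$ has almost the same conformal radius as the hole of $K$.

This gives two descriptions of the harmonic extension of $\xi$ in a hole of $\A_b$. Since $\xi$ is independent of $\A_b$, it oscillates at most scales. Since the wedge forces the extension from $K$ to have boundary limits, it is almost constant at most scales. It follows that the lower bound $-b$ improves by a universal amount, and iterating shows that $K$ is trivial. The precise statement, in the notation of Section~\ref{sec:pre}, is the following.

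\begin{theorem}\label{thm:rigid}
Let $0\le a\le b$ and $\beta\in\R$. Let $K\supset\A_a$ be a connected local set of $(\psi,\xi)$. Suppose that almost surely
\begin{enumerate}
\item[(i)] $\psi_K\ge-b$ as a distribution on $D$;
\item[(ii)] $h^\xi_K+\beta h^\psi_K$ is bounded below on $Q\setminus K$ for every compact $Q\subset D\setminus\A_a$.
\end{enumerate}
Then $K=\A_a$ almost surely.
\end{theorem}

Since $\A_0=\partial D$, a connected local set that contains $\partial D$ and has values in a wedge equals $\partial D$. The absence of such sets in the bounded case was anticipated in \cite{AGS}. The case $a>0$ is what gives access to clusters in the bulk.

\subsection{Outlook}
\begin{itemize}
\item Our proof uses compactness and gives no rate. For bounded $S$, \cite{AGS} also proves quantitative estimates, which we do not recover. The size of the largest cluster for a wedge remains to be found.
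\item We do not treat general non-convex sets. One natural case is the union of two opposite quadrants, which describes the sign of the product of two independent fields.
\end{itemize}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:pre} recalls local sets and first passage sets. Section~\ref{sec:cr} relates conformal radii to boundary values. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:cap} in Section~\ref{sec:main}. Appendix~\ref{app} contains a lattice estimate.

\section{Preliminaries}\label{sec:pre}

All fields have zero boundary values. The Green's function $G_O$ of an open set $O$ is normalized to behave like $-\log|z-w|$ near the diagonal. We write $\CR(z,O)$ for the conformal radius at $z$ of the component of $O$ that contains $z$. Constants $c,C$ may change from line to line.

We use the Koebe and Beurling estimates and the following classical facts \cite{Pom,Dur}. A harmonic function on the unit disk $\D$ that is bounded below has finite nontangential limits a.e., and it dominates their Poisson integral. Along Brownian motion it converges a.s.\ to its nontangential limit at the exit point. By Plessner's theorem, any harmonic function on $\D$ has a finite nontangential limit at almost every boundary point near which it is bounded below in a Stolz angle.

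\subsection{Local sets}

In this paper a \emph{local set} of a scalar or vector-valued GFF $\Gamma$ on $D$ is a random compact \emph{connected} set $K$ with $\partial D\subset K\subset\overline D$, together with a decomposition $\Gamma=\Gamma_K+\Gamma^K$. Here $\Gamma_K$ is a distribution that agrees on $D\setminus K$ with a harmonic function $h^\Gamma_K$. Given $\F_K=\sigma(K,\Gamma_K)$, the field $\Gamma^K$ is a GFF on $D\setminus K$ with independent components. The components of $D\setminus K$ are simply connected. A local set of $(\psi,\xi)$ is also a local set of $\psi$, and the two versions of $\F_K$ give the same conditional law to $\psi$.

\begin{lemma}[{\cite[Lemmas 3.9 and 3.10]{SS13}, \cite[Section 2.3]{ALS1}}]\label{lem:local}
Let $\Gamma$ be scalar.
\begin{enumerate}
\item[(i)] The decomposition is a.s.\ determined by $(\Gamma,K)$.
\item[(ii)] If $K\subset K'$ are local sets and one of them is a function of $\Gamma$, then given $\F_K\vee\F_{K'}$ the field $\Gamma^{K'}$ is a GFF on $D\setminus K'$.
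\end{enumerate}
\end{lemma}

We extend discrete fields to the \emph{metric graph}, the union of the edges of $D_n$, by independent Brownian bridges, and by zero on $\partial D$ \cite{Lup16}. A random compact subset $K$ of the metric graph is \emph{optional} if, for every open $U$, the event $\{K\subset U\}$ depends only on the field in $U$. Connected optional sets give a Markov decomposition as above \cite{Lup16}. A discrete field $\Gamma^n$ acts on test functions by $(\Gamma^n,f)=n^{-2}\sum_x\Gamma^n(x)f(x)$.

\begin{lemma}[{\cite[Section 4]{SS13}, \cite[Section 4]{ALS2}}]\label{lem:limit}
Let $K_n$ be either local sets of continuum GFFs $\Gamma^n$, or connected optional sets containing $\partial D$ for metric graph GFFs $\Gamma^n$ of mesh $1/n$. Then $(\Gamma^n,K_n,\Gamma^n_{K_n})$ is tight, for the $H^{-2}$ and Hausdorff topologies, and every subsequential limit $(\Gamma,K,\Gamma_K)$ is a local set coupling. Under a.s.\ convergence, the harmonic parts converge locally uniformly on $D\setminus K$.
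\end{lemma}

The reason is that the Beurling estimate gives $G_{D\setminus K_n}\to G_{D\setminus K}$, so the conditional characteristic function of $\Gamma^n-\Gamma^n_{K_n}$ passes to the limit. For the same reason, any further convergent variables that belong to the conditioning for every $n$ may be kept in it in the limit.

\subsection{First passage sets and Brownian excursions}

\begin{theorem}[{\cite[Sections 1.1 and 4]{ALS1}}]\label{thm:fps}
For $a\ge0$, a scalar GFF $\psi$ on $D$ has a local set $\A_a$ such that $\psi_{\A_a}+a$ is a nonnegative measure that vanishes off $\A_a$. Every local set with this property is a.s.\ equal to $\A_a$. The set $\A_a$ is a function of $\psi$ and has zero Lebesgue measure. The existence statement also holds in a bounded simply connected domain, with $a$ replaced by a positive harmonic function with piecewise constant boundary values.
\end{theorem}

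Our $\A_a$ is denoted $\A_{-a}$ in \cite{ALS1}. By conformal invariance, a fixed point of $D$ is a.s.\ not in $\A_a$. For a metric graph field $\psi^n$ and $a>0$, let $\A^n_a$ be the component of $\{\psi^n\ge-a\}$ that contains $\partial D$. It is optional, and $\psi^n_{\A^n_a}+a$ is nonnegative and vanishes off $\A^n_a$. By Lemma~\ref{lem:limit} and Theorem~\ref{thm:fps}, $(\psi^n,\A^n_a)$ converges in law to $(\psi,\A_a)$, as shown in \cite{ALS2}.

\begin{lemma}\label{lem:tube}
Let $\gamma$ be a polygonal path that leaves a side of $D$ perpendicularly and then stays in $D$, and let $\eta>0$. There is $c>0$ such that for all large $n$ and all $t>0$, with probability at least $1-e^{-ct^2}$, the subset $\{\psi^n\ge-t\}$ of the metric graph contains a lattice path that starts on $\partial D$ and follows $\gamma$ within distance $\eta$.
\end{lemma}

\begin{proof}
By the isomorphism theorem \cite[Section 2]{ALS2}, there is a coupling in which $\A^n_t$ contains a Poisson process of random walk excursions from $\partial D$, with intensity a constant times $t^2$ times the excursion measure. The excursions that begin by following $\gamma$ have measure bounded below. Indeed, there are of order $n$ starting points near $\gamma(0)$. From each, the walk crosses a small fixed square at the boundary with probability of order $1/n$. It then follows $\gamma$ with probability bounded below, by the invariance principle.
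\end{proof}

\section{Conformal radii from boundary values}\label{sec:cr}

In this section $\psi$ is a scalar GFF and $h_K=h^\psi_K$. The first lemma is analogous to the Laplace transform of the modulus in \cite{CFSX}. Identities of this type are standard for local sets; see \cite{ASW,ALS1}.

\begin{lemma}\label{lem:laplace}
Let $K\subset K'$ be as in Lemma~\ref{lem:local}(ii). For $z\notin K'$ let
\[
T(z)=\log\frac{\CR(z,D\setminus K)}{\CR(z,D\setminus K')}.
\]
For $\lambda\in\R$, on the event $z\notin K$,
\begin{equation}\label{eq:upper}
\E\big[e^{\lambda(h_{K'}(z)-h_K(z))-\lambda^2T(z)/2}\,\mathbf 1_{z\notin K'}\,\big|\,\F_K\big]\le1 .
\end{equation}
If $K'=\A_b$, then also
\begin{equation}\label{eq:lower}
\E\big[e^{-T(z)/2}\,\big|\,\F_K\big]\ge e^{-(h_K(z)+b)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_r$ be a smooth probability density, radial about $z$ and supported in $B(z,r)$, with $r<\dist(z,K)$. Put $V_r=\iint(G_{D\setminus K}-G_{D\setminus K'})\rho_r\rho_r\ge0$. Compute $\E[e^{\lambda(\psi,\rho_r)}\mid\F_K]$ directly, and also by conditioning first on $\F_K\vee\F_{K'}$. This gives
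\[
\E\big[e^{\lambda(\psi_{K'},\rho_r)-\lambda^2V_r/2}\,\big|\,\F_K\big]=e^{\lambda h_K(z)} .
\]
When $r<\dist(z,K')$, we have $V_r=T(z)$ and $(\psi_{K'},\rho_r)=h_{K'}(z)$. Fatou's lemma gives \eqref{eq:upper}. For \eqref{eq:lower}, take $\lambda=-1$, use $(\psi_{\A_b},\rho_r)\ge-b$, and apply bounded convergence.
\end{proof}

Enlarging $\A_a$ does not change the boundary values on the part of $\A_a$ that remains exposed.

\begin{lemma}\label{lem:boundary}
Let $K\supset\A_a$ be a local set with $h_K$ bounded below. Let $W$ be an independent Brownian motion from $z\in D$, and let $\sigma\le\tau$ be its hitting times of $K$ and $\A_a$. Then $\lim_{t\uparrow\sigma}h_K(W_t)=-a$ a.s.\ on $\{0<\sigma=\tau\}$.
\end{lemma}

\begin{proof}
The limit exists because $h_K$ is bounded below. Define $T$ for the pair $\A_a\subset K$, and let $w_j$ be the first point of $W$ within distance $1/j$ of $\A_a$. On $\{0<\sigma=\tau\}$ we have $w_j\notin K$. We claim that also $T(w_j)\to0$.

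Freeze both sets, and let $p(w)$ be the probability that Brownian motion from $w$ hits $K$ strictly before $\A_a$. By L\'evy's zero-one law, $p(w_j)\to0$ on our event. Map the component of $D\setminus\A_a$ containing $w_j$ onto $\D$, sending $w_j$ to $0$, and let $s_j\le1$ be the distance from $0$ to the union of $\partial\D$ and the image of $K$. As $K$ is connected, Beurling's projection theorem bounds $p(w_j)$ below by the probability of hitting $[s_j,1)$ before $\partial\D$. Hence $s_j\to1$, and $T(w_j)\le\log(1/s_j)\to0$.

The point $w_j$ depends only on $W$ and $\A_a$. So \eqref{eq:upper} with $\lambda=\pm\eta/t$ gives
\[
\P\big[w_j\notin K,\ T(w_j)\le t,\ |h_K(w_j)+a|\ge\eta\big]\le2e^{-\eta^2/(2t)} .
\]
Let $j\to\infty$ using Fatou's lemma, and then let $t\to0$.
\end{proof}

Finally, $\A_b$ is the largest local set on which the field stays above $-b$.

\begin{proposition}\label{prop:max}
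If $K$ is a local set with $\psi_K\ge-b$ a.s., then $K\subset\A_b$ a.s.
\end{proposition}

\begin{proof}
We extend $K$ to a set with the defining property of $\A_b$. List the components $O_j$ of $D\setminus K$ and put $u=h_K+b\ge0$. By the Herglotz representation, we can choose $\F_K$-measurably positive harmonic functions $u_{j,m}$ on $O_j$, with piecewise constant boundary values, that converge locally uniformly to $u$ as $m\to\infty$. For each $j\le m$, add to $K$ the set that Theorem~\ref{thm:fps} gives for $\psi^K|_{O_j}$ and $u_{j,m}$. This produces a local set $B_m\supset K$. On $O_j$, the distribution $\psi_{B_m}+b$ is the sum of $u-u_{j,m}$ and a nonnegative measure carried by $B_m$.

Let $(\psi,K,\psi_K,B,\psi_B)$ be a subsequential limit in law of $(\psi,K,\psi_K,B_m,\psi_{B_m})$. By Lemma~\ref{lem:limit}, $B\supset K$ is a local set, and $\psi^B$ is a GFF on $D\setminus B$ given $\F_K\vee\F_B$. The portmanteau theorem, applied to countably many test functions, shows that $\psi_B+b$ is nonnegative on $D\setminus K$ and vanishes on $D\setminus B$.

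It remains to prove nonnegativity across $K$. Let $0\le f\in C_c^\infty(D)$. Choose smooth cutoffs $0\le\chi_l\uparrow\mathbf 1_{D\setminus K}$, compactly supported in $D\setminus K$ and depending only on $K$. With $f_l=f(1-\chi_l)$,
\[
(\psi_B+b,f)=(\psi_B+b,f\chi_l)+(\psi_K+b,f_l)+(\psi^K,f_l)-(\psi^B,f_l).
\]
The first two terms are nonnegative. Each of the last two is conditionally a centred Gaussian with variance at most $\iint_{(D\setminus K)^2}G_Df_lf_l$, which tends to $0$. Thus $\psi_B+b\ge0$ on $D$, and $B=\A_b$ by Theorem~\ref{thm:fps}.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

From now on $\psi$ and $\xi$ are independent, and first passage sets are those of $\psi$. For a component $O$ of $D\setminus K$, let $f_O:\D\to O$ be a conformal map. Its nontangential limit $f_O(\zeta)$ exists for a.e.\ $\zeta\in\partial\D$. The main step is the following improvement of a lower bound.

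\begin{proposition}\label{prop:gap}
There is a universal $\varepsilon>0$ with the following property. Let $b\ge0$, and let $K$ be a local set of $(\psi,\xi)$ with $\psi_K\ge-b$. Almost surely, for every component $O$ and a.e.\ $\zeta$ such that $f_O(\zeta)\in D$ and $h^\xi_K\circ f_O$ has a finite nontangential limit at $\zeta$, the nontangential limit of $h^\psi_K\circ f_O$ at $\zeta$ is at least $-b+\varepsilon$.
\end{proposition}

We first deduce the theorem. Sections~\ref{sec:first} and~\ref{sec:second} then give the two descriptions of the holes of $\A_b$ that prove the proposition.

\subsection{Proof of Theorem~\ref{thm:rigid} given Proposition~\ref{prop:gap}}

Suppose that $b>a$. We show that (i) also holds with $b'=\max(a,b-\varepsilon)$ in place of $b$. Fix a component $O$. The function $h^\psi_K\circ f_O$ is bounded below, so it has a nontangential limit $Y(\zeta)$ for a.e.\ $\zeta$.

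For a.e.\ $\zeta$ with $f_O(\zeta)\in\A_a$ we have $Y(\zeta)=-a$. This is Lemma~\ref{lem:boundary}, applied to all rational starting points.

If $f_O(\zeta)\notin\A_a$, then $f_O(\zeta)\in D$. By (ii), $(h^\xi_K+\beta h^\psi_K)\circ f_O$ is bounded below near $\zeta$ in every Stolz angle. By Plessner's theorem it has a finite nontangential limit at a.e.\ such $\zeta$, and hence so does $h^\xi_K\circ f_O$. Proposition~\ref{prop:gap} then gives $Y(\zeta)\ge-b+\varepsilon$.

Thus $Y\ge-b'$ a.e., and so $h^\psi_K\ge-b'$ on $D\setminus K$. By Proposition~\ref{prop:max}, $K\subset\A_b$, so $K$ has zero Lebesgue measure. The nonnegative measure $\psi_K+b$ has density at least $b-b'$ off $K$. Therefore $\psi_K\ge-b'$ on $D$.

After finitely many repetitions we reach $\psi_K\ge-a$. Proposition~\ref{prop:max} now gives $K\subset\A_a$.\qed

\subsection{The holes of $\A_b$ given $\psi$}\label{sec:first}

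Write $A=\A_b$. Given $\psi$, the set $A$ is deterministic and $\xi$ is a GFF. So $A$ is a local set of $\xi$, and $\xi_A$ is conditionally a centred Gaussian field with covariance $G_D-G_{D\setminus A}$.

We record one formula. Let $U'\subset U$ be open sets with simply connected components, and let $h$ be the harmonic part in $U'$ of a GFF on $U$. Then
\begin{equation}\label{eq:grad}
\E|\nabla h(z)|^2=2\CR(z,U')^{-2}-2\CR(z,U)^{-2},\qquad z\in U'.
\end{equation}
Indeed, the left side is $4\partial_z\partial_{\bar w}(G_U-G_{U'})$ on the diagonal. The formula for $G_\D$ and conformal invariance show that $\partial_z\partial_{\bar w}(G_U+\log|z-w|)=-\frac12\CR(z,U)^{-2}$ there.

Let $L\ge160$ be an integer, to be fixed below, and let $r_j=L^{-j}$. A \emph{site} is a pair $(j,z)$ with $z\in r_j\Z^2\cap D$. It is \emph{$\delta$-flat} if
\[
r_j\le\dist(z,A)\le20r_j\qquad\text{and}\qquad r_j|\nabla h^\xi_A(z)|\le\delta .
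\]
A \emph{chain of order $m$} is a sequence of sites $(j,z_j)$, $m<j\le2m$, such that
\begin{equation}\label{eq:chain}
\dist(z_j,\partial D)\ge r_m\ \text{ for all }j,\qquad
\prod_{m<j<2m}\Big(2+\frac{|z_{j+1}-z_j|}{r_{j+1}}\Big)\le(22L^{17})^m .
\end{equation}
There are at most $C_L^m$ chains of order $m$. To see this, note that $z_{m+1}$ has at most $9L^{2m+2}$ possible values and that $(z_{j+1}-z_j)/r_{j+1}\in\Z^2$. Then sum the inverse cube of the product in \eqref{eq:chain} over all increments, using $\sum_{v\in\Z^2}(2+|v|)^{-3}<\infty$.

The next lemma is an instance of the principle that a rare event for the GFF cannot occur at most scales near any point; compare \cite{MQ20}.

\begin{lemma}\label{lem:rough}
There are universal $L$ and $\delta>0$ such that, for all $m\ge1$,
\[
\P[\text{some chain of order $m$ has at least $m/2$ sites that are $\delta$-flat}]\le2^{-m}.
\]
\end{lemma}

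\begin{proof}
Condition on $\psi$. Fix a chain and a set $J$ of its indices with $r_j\le\dist(z_j,A)\le20r_j$ for $j\in J$. For such $j$ we have $\CR(z_j,D\setminus A)\le80r_j$ and $\CR(z_j,D)\ge160r_j$. By \eqref{eq:grad} there is a coordinate direction $e_j$ such that $X_j=r_j\partial_{e_j}h^\xi_A(z_j)$ has variance at least $c_0=1/12800$.

Write $X_j=(\xi_A,g_j)$ with $g_j=-r_j\partial_{e_j}\rho_j$, where $\rho_j$ is a fixed radial mollifier rescaled to $B(z_j,r_j/2)$. Then $|g_j|\le Cr_j^{-2}$. We claim that for $i<j$ in $J$,
\begin{equation}\label{eq:cov}
|\operatorname{Cov}(X_i,X_j)|=\Big|\iint(G_D-G_{D\setminus A})g_ig_j\Big|\le C(r_j/r_i)^{1/2},
\end{equation}
with $C$ independent of $L$.

The logarithmic potential of $g_i$ has gradient at most $C/r_i$. So the kernel $-\log|z-w|$ contributes at most $Cr_j/r_i$. The function $G_D+\log|z-w|$ is harmonic in each variable. Its mixed derivatives are at most $C/(\dist(z,\partial D)\dist(w,\partial D))$, so it contributes at most $Cr_ir_j/r_m^2\le Cr_j/r_i$.

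For the last term, let $v=\int G_{D\setminus A}(\cdot,y)|g_i(y)|\,dy$. Koebe's estimates give
\[
G_{D\setminus A}(w,y)\le C+\log^+\frac{\dist(y,A)}{|w-y|},
\]
so $v\le C$. The function $v$ vanishes on $A$ and is harmonic off $A\cup\operatorname{supp}g_i$. A point of $\operatorname{supp}g_j$ is within $21r_j$ of the connected set $A$, and hence at distance at least $r_i/4$ from $\operatorname{supp}g_i$. The Beurling estimate gives $v\le C(r_j/r_i)^{1/2}$ at such a point. This proves \eqref{eq:cov}.

Fix $L$ so large that, by \eqref{eq:cov}, the absolute values of the off-diagonal entries in each row of the covariance matrix sum to at most $c_0/2$. Then all eigenvalues are at least $c_0/2$. Bounding the Gaussian density gives
\[
\P\big[|X_j|\le\delta\text{ for all }j\in J\,\big|\,\psi\big]\le(C\delta)^{|J|}.
\]
A union bound over chains and over $J$ bounds the probability in the lemma by $(2C_L)^m(C\delta)^{m/2}$. This is at most $2^{-m}$ for small $\delta$.
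\end{proof}

\subsection{The holes of $\A_b$ given $\F_K$}\label{sec:second}

Fix $L$ and $\delta$ as in Lemma~\ref{lem:rough}, and let $K$ be as in Proposition~\ref{prop:gap}. By Proposition~\ref{prop:max}, $K\subset A$. Call a site $(j,z)$ \emph{$\varepsilon$-low} if
\[
16r_j\le\dist(z,K)\le20r_j,\qquad h^\psi_K(z)\le-b+\varepsilon,\qquad r_j|\nabla h^\xi_K(z)|\le\delta/2 .
\]
This event belongs to $\F_K$.

\begin{lemma}\label{lem:low}
There is a universal $\varepsilon>0$ such that a.s., for all large $m$, no chain of order $m$ consists entirely of $\varepsilon$-low sites.
\end{lemma}

\begin{proof}
We show that, given $\F_K$, an $\varepsilon$-low site $(j,z)$ is $\delta$-flat with probability at least $3/4$. Define $T=T(z)$ for the pair $K\subset A$. Choose $t\in(0,\log4]$ with $e^{2t}-1\le4\delta^2$, and put $\varepsilon=(1-e^{-t/2})/8$. By \eqref{eq:lower},
\[
\P[T>t\mid\F_K]\le\frac{1-e^{-\varepsilon}}{1-e^{-t/2}}\le\frac18 .
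\]
If $T\le t$, then $r_j\le\frac14e^{-T}\dist(z,K)\le\dist(z,A)\le20r_j$.

Given $\F_K$ and $\psi$, the field $\xi^K$ is still a GFF on $D\setminus K$, and $A$ is deterministic. Splitting $\xi^K$ along $A$ and adding $\xi_K$ gives a local set decomposition of $\xi$ along $A$. By Lemma~\ref{lem:local}(i), it is the decomposition used in Section~\ref{sec:first}. So $h^\xi_A-h^\xi_K$ is the harmonic part of $\xi^K$ in $D\setminus A$. On $\{T\le t\}$, \eqref{eq:grad} gives
\[
\E\big[r_j^2|\nabla(h^\xi_A-h^\xi_K)(z)|^2\,\big|\,\F_K,\psi\big]
=\frac{2r_j^2(e^{2T}-1)}{\CR(z,D\setminus K)^2}\le\frac{\delta^2}{32}.
\]
Hence $r_j|\nabla(h^\xi_A-h^\xi_K)(z)|>\delta/2$ has conditional probability at most $1/8$. This proves the bound $3/4$.

On the event $E_m$ that some chain of order $m$ consists of $\varepsilon$-low sites, select one such chain $\F_K$-measurably. By Markov's inequality, at least half of its sites are $\delta$-flat with conditional probability at least $1/2$. Lemma~\ref{lem:rough} gives $\P[E_m]\le2^{1-m}$, and the Borel--Cantelli lemma applies.
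\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Take $\varepsilon$ from Lemma~\ref{lem:low}, and write $f=f_O$. Since $O$ has finite area, $\int_0^1|f'(s\zeta)|^2ds<\infty$ for a.e.\ $\zeta$. Suppose that such a $\zeta$ satisfies the hypotheses of the proposition, and that $h^\psi_K\circ f$ has a nontangential limit smaller than $-b+\varepsilon$ at $\zeta$. We construct chains of $\varepsilon$-low sites of all large orders, contradicting Lemma~\ref{lem:low}.

Let $\gamma(t)=f((1-e^{-t})\zeta)$ and $d(t)=\dist(\gamma(t),K)$. Koebe's estimates give $d/2\le|\gamma'|\le4d$. So $\log d$ is $4$-Lipschitz, and
\begin{equation}\label{eq:geo}
|\gamma(t')-\gamma(t)|\le d(t)e^{4(t'-t)},\qquad t\le t'.
\end{equation}
Moreover $\int_0^\infty e^td(t)^2dt\le4\int_0^1|f'(s\zeta)|^2ds<\infty$. Together with the Lipschitz bound, this gives $d(t)\le e^{-t/2}$ for large $t$.

For large $j$, let $t_j$ be the first time with $d(t_j)=18r_j$. Then $t_j\uparrow\infty$ and $t_j\le2j\log L$. Choose $z_j\in r_j\Z^2$ within distance $r_j$ of $\gamma(t_j)$. By \eqref{eq:geo},
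\[
2+|z_{j+1}-z_j|/r_{j+1}\le22L\,e^{4(t_{j+1}-t_j)} .
\]
So the product in \eqref{eq:chain} is at most $(22L)^me^{4t_{2m}}\le(22L^{17})^m$. Also $z_j\to f(\zeta)\in D$. Hence $(j,z_j)_{m<j\le2m}$ is a chain for all large $m$.

The ball $B(z_j,r_j)$ lies within bounded hyperbolic distance of $\gamma(t_j)$ in $O$. Its preimage under $f$ therefore tends to $\zeta$ inside a fixed Stolz angle. It follows that $h^\psi_K(z_j)<-b+\varepsilon$ for large $j$, and that the oscillation of $h^\xi_K$ on $B(z_j,r_j)$ tends to $0$. The latter gives $r_j|\nabla h^\xi_K(z_j)|\to0$. Thus $(j,z_j)$ is $\varepsilon$-low for all large $j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} via exploration from a first passage set}\label{sec:main}

We rescale the two forms that define the wedge and apply Gram--Schmidt. After increasing $R$, it is then enough to treat $\Phi^n=(\psi^n,\xi^n)$ and the set of \emph{open} vertices, defined by
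\[
\psi^n(x)\ge-R\qquad\text{and}\qquad\varphi^n(x):=\xi^n(x)+\beta\psi^n(x)\ge-R .
\]
Let $0<a\le R$. Call a vertex \emph{active} if it ends a $k$-path whose first vertex lies in $\A^n_a$ and whose other vertices are open. In particular, all vertices of $\A^n_a$ are active. Let $K_n$ be the part of the metric graph within $d_n$-distance $k$ of an active vertex. It is a connected union of edges, and it contains $\A^n_a$. It is optional, since we can reveal $\A^n_a$ first and then the boxes around active vertices one at a time.

\begin{proposition}\label{prop:explore}
For all $0<a\le R$, $\beta\in\R$ and $k\ge1$, the Hausdorff distance between $K_n$ and $\A^n_a$ tends to $0$ in probability.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:explore}]
Suppose that along a subsequence an open $k$-path crosses $\{r<|z-z_0|<r'\}$ with probability at least $p>0$. Choose $r<s_1<s_2<s_3<r'$, and consider two events on the metric graph:
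\begin{itemize}
\item $\{\psi^n\ge-a\}$ contains a circuit around $z_0$ in $\{s_3<|z-z_0|<r'\}$, together with a path in $\{|z-z_0|>s_3\}$ joining it to $\partial D$;
\item $\{\psi^n\le a\}$ contains a circuit around $z_0$ in $\{s_1<|z-z_0|<s_2\}$.
\end{itemize}
Apply Lemma~\ref{lem:tube} to $\pm\psi^n$ and to paths that go around $z_0$ and cross themselves transversally. For a large fixed $a$, each event has probability at least $1-p/4$ for all large $n$. So both events and the crossing occur together with probability at least $p/2$.

Let $g:D\to[-3a,0]$ be smooth, compactly supported in $B(z_0,s_3)$, and equal to $-3a$ near $\overline{B(z_0,s_2)}$. Interpolate its values linearly along the edges. Form $\A^n_a$ and $K_n$ for the shifted field $(\psi^n+g,\xi^n)$, with $R'=R+3a(1+|\beta|)$ in place of $R$.

On the event above, $\A^n_a$ contains the first circuit. It avoids $B(z_0,s_1)$, because $\psi^n+g\le-2a$ on the second circuit. The crossing path is still open, and it passes within $d_n$-distance $k$ of a vertex of the first circuit. All its vertices are therefore active, and the Hausdorff distance between $K_n$ and $\A^n_a$ is at least $s_1-r$.

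The discrete Dirichlet energy of $g$ is bounded in $n$. By the Cameron--Martin formula, the density of the shifted law with respect to the original one is bounded in $L^2$. By the Cauchy--Schwarz inequality, the same lower bound on the distance holds for the unshifted field with probability at least $cp^2$. This contradicts Proposition~\ref{prop:explore}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cap}]
Let $e'\perp e$ be a unit vector. If $\theta<\pi/2$, the cone $\{v\cdot e\ge|v|\cos\theta\}$ lies in the wedge $\{v\cdot e\pm(\cos\theta)\,v\cdot e'\ge0\}$, so Theorem~\ref{thm:main} applies.

If $\theta>\pi/2$, the complement of the cone lies in a wedge. When there is no crossing, planar duality gives a circuit around the annulus, with diagonal steps allowed, on which $\Phi^n$ lies in this complement. This circuit crosses one of finitely many fixed small annuli. By Theorem~\ref{thm:main}, this has probability tending to $0$.

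Let $\theta=\pi/2$ and $\psi^n=\Phi^n\cdot e$. By Lemma~\ref{lem:tube}, $\{\psi^n\ge-1\}$ contains a crossing with probability bounded below. A Cameron--Martin shift as above gives the same for $\{\psi^n\ge0\}$. In the same way, $\{\psi^n<0\}$ contains a blocking circuit with probability bounded below.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:explore}}

The exploration stops at vertices where the field has already left the wedge. The overshoot at $y$ is at most
\[
Z(y)=(1+|\beta|)\max\{|\Phi^n(x)-\Phi^n(y)|:x\in D_n,\ d_n(x,y)\le k\}.
\]
For $K\subset D_n$, let $H_KZ(x)$ be the mean of $Z$ at the point where simple random walk from $x$ first hits $K$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:overshoot}
There are a constant $C_*$ and random variables $M_n(x)\ge0$ with $\sup_{n,x}\E e^{M_n(x)}<\infty$ such that the following hold, simultaneously for all connected $K\subset D_n$ that contain the boundary vertices.
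\begin{enumerate}
\item[(a)] $H_KZ(x)\le M_n(x)$ for all $x$.
\item[(b)] On an event of probability tending to $1$, $H_KZ(x)\le C_*$ whenever $d_n(x,K)\ge\sqrt n$.
\end{enumerate}
\end{lemma}

By Lemma~\ref{lem:limit}, every subsequential limit of $(\Phi^n,\A^n_a,K_n,\Phi^n_{K_n})$ consists of $(\psi,\xi)$, the set $\A_a$, and a local set $K\supset\A_a$ with its decomposition. It suffices to check the hypotheses of Theorem~\ref{thm:rigid}. Below we write $\bar\psi=\psi^n_{K_n}$ and $\bar\varphi=\varphi^n_{K_n}$. On vertices these are the discrete harmonic extensions from $K_n$. At a vertex $y$ of $K_n$,
\begin{equation}\label{eq:bv}
\psi^n(y)\ge-R-Z(y),\qquad\text{and}\qquad\varphi^n(y)\ge-R-Z(y)\ \text{ if }d_n(y,\A^n_a)>k .
\end{equation}

\smallskip\noindent\emph{Step 1: tail bounds.}
Let $V(x)$ be the variance of $\psi^n(x)$ minus its conditional variance given $\F_{K_n}$. As in Lemma~\ref{lem:laplace},
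\begin{equation}\label{eq:disc}
\E e^{\lambda\bar\psi(x)-\lambda^2V(x)/2}=\E e^{\lambda\bar\varphi(x)-\lambda^2(1+\beta^2)V(x)/2}=1,\qquad\lambda\in\R .
\end{equation}
By \eqref{eq:bv}, $\bar\psi(x)\ge-R-M_n(x)$. Hence for $0<\lambda\le1$,
\[
\E\big[1-e^{-\lambda^2V(x)/2}\big]\le\E\big[e^{\lambda(R+M_n(x))}(1-e^{-\lambda^2V(x)/2})\big]\le\E e^{\lambda(R+M_n(x))}-1\le C\lambda .
\]
Take $\lambda=t^{-1/2}$, and then use \eqref{eq:disc} for $\bar\varphi$ on the event $\{V(x)<t\}$. For $t\ge1$ we get
\begin{equation}\label{eq:tail}
\P[V(x)\ge t]\le Ct^{-1/2},\qquad\P[\bar\varphi(x)\le-t]\le Ct^{-1/2}+e^{-ct}.
\end{equation}

\smallskip\noindent\emph{Step 2: hypothesis (i).}
Let $b=R+C_*$ and $0\le f\in C^\infty_c(D)$. On the event in Lemma~\ref{lem:overshoot}(b),
\[
(\bar\psi+b,f)\ge-n^{-2}\sum_xf(x)M_n(x)\mathbf 1_{d_n(x,K_n)<\sqrt n}.
\]
For $x\in\operatorname{supp}f$, the variance of $\psi^n(x)$ is $\log n+O(1)$. If $d_n(x,K_n)<\sqrt n$, the conditional variance is at most $\frac12\log n+C$, because $K_n$ is connected. By \eqref{eq:tail}, this event has probability $O((\log n)^{-1/2})$. So the right side tends to $0$ in $L^1$, by the Cauchy--Schwarz inequality. Hence $\psi_K\ge-b$.

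\smallskip\noindent\emph{Step 3: hypothesis (ii).}
Let $u$ be the negative part of $\bar\varphi+R+H_{K_n}Z$. Consider vertices at $d_n$-distance more than $k$ from $\A^n_a$. At those in $K_n$ we have $u=0$, by \eqref{eq:bv}. At the others, $u$ is the negative part of a harmonic function. So $u$ is subharmonic at all of them. We bound it by Domar's argument \cite{Dom}.

Let $N_j=n^{-2}\#\{x:u(x)\ge2^j\}$ and $\Sigma_J=\sum_{j\ge J}\sqrt{N_j}$. Since $u$ is at most the negative part of $\bar\varphi$, \eqref{eq:tail} gives $\E N_j\le C2^{-j/2}$. Therefore $\E\Sigma_J\le C2^{-J/4}$.

Suppose that $u$ is subharmonic on the box of $d_n$-radius $\rho$ about $x$. Average the exit distributions of the boxes with radii between $\rho/2$ and $\rho$. This bounds $u(x)$ by a mean of $u$ over the box, with weights at most $C\rho^{-2}$. If $u(x)\ge2^{j+1}$ and $u<2^{j+2}$ on the box, it follows that
\[
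2^{j+1}\le2^j+2^{j+2}C\rho^{-2}n^2N_j .
\]
This fails when $\rho$ is a large constant times $n\sqrt{N_j}$. So $u(x)\ge2^{j+1}$ forces $u(x')\ge2^{j+2}$ for some $x'$ with $d_n(x,x')\le C'n\sqrt{N_j}$.

If $u(x)\ge2^{J+1}$ and $d_n(x,\A^n_a)>C'n\Sigma_J+k$, this step can be repeated forever, which is impossible on a finite graph. Since $\E\Sigma_J\to0$ uniformly in $n$, the variables
\[
U_{n,l}=\sup\{u(x):\dist(x,\A^n_a)\ge1/l\},\qquad\sup\emptyset=0,
\]
are tight for each $l$. Pass to a further subsequence and a Skorokhod coupling in which they also converge, to finite limits $U_l$. By Lemma~\ref{lem:overshoot}(b) and the convergence of the harmonic parts,
\[
h^\xi_K(z)+\beta h^\psi_K(z)\ge-R-C_*-U_l\qquad\text{if }z\notin K\text{ and }\dist(z,\A_a)>1/l .
\]
This is hypothesis (ii). Theorem~\ref{thm:rigid} gives $K=\A_a$, and the proposition follows.\qed

\appendix
\section{Harmonic averages of the overshoot}\label{app}

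We split the set of large gradients into well separated islands and count binary trees, in the manner of \cite{Rath}. Distances and balls refer to $d_n$.

\begin{proof}[Proof of Lemma~\ref{lem:overshoot}]
Let $\omega$ be the hitting distribution of $K$ from $x$. There are $C,\alpha>0$ such that
\begin{equation}\label{eq:double}
\omega(B(y,s))\le C(s/s')^\alpha\,\omega(B(y,s'/2))\qquad\text{for }y\in K,\quad100\le100s\le s'<d_n(x,y).
\end{equation}
To see this, let $q$ be the probability that the walk reaches $B(y,s'/8)$ no later than it hits $K$. The set $K$ joins $y$ to the outside of $B(y,s'/2)$. In each dyadic annulus around $y$, the walk makes a loop, and so hits $K$, with probability bounded below. This gives both $\omega(B(y,s))\le Cq(s/s')^\alpha$ and $\omega(B(y,s'/2))\ge cq$.

\smallskip\noindent\emph{Islands.}
Let $t\ge t_0$ be an integer, where $t_0$ is a large constant, and put $L_j=t^{2j^2/\alpha}$. Define $I_0=\{Z>t\}$ and
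\[
I_{j+1}=\{y\in I_j:\ 10L_j<d_n(y,y')\le L_{j+1}\text{ for some }y'\in I_j\}.
\]
These sets decrease and are eventually empty. By induction, $y\in I_j$ is witnessed by $2^j$ distinct points of $I_0$ within distance $2L_j$ of $y$. The number $w_j$ of possible witness sets satisfies $w_0=1$ and $w_{j+1}\le9L_{j+1}^2w_j^2$. As $\sum_jj^2 2^{-j}<\infty$, we get $w_j\le t^{C2^j}$.

Suppose that $m$ given points lie in $I_0$, and let $F$ be the set of edges within distance $k$ of them. Then $|F|\le Cm$ and $\sum_{e\in F}|\nabla\Phi^n(e)|^2\ge ct^2m$. The covariance matrix of the gradient of each component is $2\pi$ times an orthogonal projection. So $\E\exp(\frac1{8\pi}\sum_{e\in F}|\nabla\Phi^n(e)|^2)\le2^{|F|}$. For large $t_0$ it follows that
\begin{equation}\label{eq:island}
\P[y\in I_j]\le\exp(-ct^22^j).
\end{equation}

\smallskip\noindent\emph{Their harmonic measure.}
Take a maximal subset of $K\cap(I_j\setminus I_{j+1})$ whose points are more than $10L_j$ apart. By the definition of $I_{j+1}$, they are in fact more than $L_{j+1}$ apart. The balls of radius $10L_j$ around them cover $K\cap(I_j\setminus I_{j+1})$, and the balls of radius $L_{j+1}/2$ are disjoint. So if
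\begin{equation}\label{eq:far}
d_n(x,K\cap I_j)>L_{j+1}\quad\text{for all }j,
\end{equation}
then \eqref{eq:double} gives
\[
\omega(Z>t)\le C\sum_{j\ge0}(L_j/L_{j+1})^\alpha\le Ct^{-2}.
\]

Let $E_t(x)$ be the event that $I_j$ meets $B(x,L_{j+1})$ for some $j$. It does not depend on $K$, and \eqref{eq:island} gives $\P[E_t(x)]\le e^{-ct^2}$. Since $Z\le t_0+\sum_{t\ge t_0}\mathbf 1_{Z>t}$, part (a) holds with
\[
M_n(x)=C_*+\sum_{t\ge t_0}\mathbf 1_{E_t(x)},\qquad C_*=t_0+C\sum_{t\ge t_0}t^{-2}.
\]
These variables have uniformly Gaussian tails.

For (b), consider the event that $I_j=\emptyset$ for all pairs $(t,j)$ with $L_{j+1}\ge\sqrt n$. For these pairs $|D_n|\le9L_{j+1}^4$. By \eqref{eq:island}, the complementary event has probability at most
\[
\sum_{(t,j):\,L_{j+1}\ge\sqrt n}9L_{j+1}^4\exp(-ct^22^j).
\]
This is a tail of a convergent series, so it tends to $0$. On the event, $d_n(x,K)\ge\sqrt n$ implies \eqref{eq:far} for every $t\ge t_0$, and hence $H_KZ(x)\le C_*$.
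\end{proof}

\end{document}
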